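\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hall}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\n}[1]{\lVert #1\rVert}
\allowdisplaybreaks

\begin{document}
\title[Hall-magnetohydrodynamics system]{Short proofs of horizontal regularity results for the Hall-magnetohydrodynamics system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{35B65; 76W05}
\keywords{Electron magnetohydrodynamics; Hall-magnetohydrodynamics; regularity criteria.}

\begin{abstract}
We give short proofs of three theorems of Rahman and Yamazaki. First, their regularity criterion for the 3-dimensional Hall-magnetohydrodynamics system in terms of horizontal components follows from one vector identity, which replaces the componentwise expansion of the Hall term. Second, global regularity of the $2\frac12$-dimensional electron magnetohydrodynamics system with diffusion $(-\Delta)^{\frac32}$ on the horizontal components follows from a single $H^3$-estimate, which needs no diffusion on the vertical component. Third, the same estimate gives their global regularity theorem for the $2\frac12$-dimensional Hall-magnetohydrodynamics system, with bounds uniform in time and with the endpoint exponent included.
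\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation from physics}
The Hall-magnetohydrodynamics (Hall-MHD) system, which goes back to Lighthill \cite{L60}, describes a plasma at scales where ions and electrons no longer move together, as in magnetic reconnection. Neglecting the motion of the ions leaves the electron MHD system. The Hall term carries one more derivative than the other non-linear terms, and it obstructs the usual proof of global regularity even for flows that depend on only two space variables.

Rahman and Yamazaki \cite{RY23} showed that control of the two horizontal components of the magnetic field is enough to handle this term. The aim of this note is to prove all three of their theorems by shorter arguments.

\subsection{Previous works}
We work on $\R^n$, $n\in\{2,3\}$. Vector fields take values in $\R^3$, and in the $2\frac12$-dimensional ($2\frac12$-D) case $n=2$ it is understood that $\partial_3=0$. We write
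\[
f_h\triangleq(f_1,f_2,0),\quad f_v\triangleq(0,0,f_3),\quad \Lambda\triangleq(-\Delta)^{\frac12},\quad \n{f}_{\dot H^\sigma}\triangleq\n{\Lambda^\sigma f}_{L^2}.
\]
The tensor of all derivatives of order $s$ is $\nabla^sf$, so that $\n{\nabla^sf}_{L^2}=\n{f}_{\dot H^s}$. Integrals without a domain are over $\R^n$, and $A\lesssim B$ means $A\le CB$ with $C$ depending only on the exponents involved.

Let $u$, $b$, $\pi$ and $j\triangleq\nabla\times b$ be the velocity, magnetic field, pressure and current density, and put $U\triangleq(u,b)$, $U_h\triangleq(u_h,b_h)$. With the physical constants set to one as in \cite{RY23}, the 3-D Hall-MHD system is
\begin{subequations}\label{3D}
\begin{align}
&\partial_tu+(u\cdot\nabla)u+\nabla\pi-\Delta u=(b\cdot\nabla)b,\\
&\partial_tb+(u\cdot\nabla)b+\nabla\times(j\times b)-\Delta b=(b\cdot\nabla)u,
\end{align}
\end{subequations}
with $\nabla\cdot u=\nabla\cdot b=0$. Global weak solutions were constructed in \cite{ADFL11}. Chae, Degond and Liu \cite{CDL14} proved that divergence-free data in $H^m(\R^3)$, for an integer $m>\frac52$, launch a unique $H^m$-solution on a time interval determined by their $H^m$-norm. Blow-up criteria involving all components are due to Chae and Lee \cite{CL14}. For the MHD system, Ji and Lee \cite{JL10} gave a criterion involving only $u_h$ and $b_h$.

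Rahman and Yamazaki found cancellations in the $H^1$-estimate of the Hall term in \cite{RY22}, and in the $H^2$-estimate in \cite{RY23}. From the latter they deduced a criterion for \eqref{3D} in terms of $u_h$ and $\nabla^2b_h$. They also deduced, for $\alpha\in(\frac12,1)$, global regularity of the $2\frac12$-D electron MHD system
\begin{equation}\label{EMHD}
\partial_tb+\nabla\times(j\times b)+\Lambda^3b_h+\kappa\Lambda^{2\alpha}b_v=0,\qquad\nabla\cdot b=0,
\end{equation}
with $\kappa=1$, and of the $2\frac12$-D Hall-MHD system
\begin{subequations}\label{HMHD}
\begin{align}
&\partial_tu+(u\cdot\nabla)u+\nabla\pi+\Lambda^{2\alpha}u_h-\Delta u_v=(b\cdot\nabla)b,\label{HMHDa}\\
&\partial_tb+(u\cdot\nabla)b+\nabla\times(j\times b)+\Lambda^3b_h+\Lambda^{2\alpha}b_v=(b\cdot\nabla)u,\label{HMHDb}
\end{align}
\end{subequations}
with $\nabla\cdot u=\nabla\cdot b=0$. Their restriction $\alpha>\frac12$ matches the local theory of Chae, Wan and Wu \cite{CWW15}. Since then, local well-posedness of the $2\frac12$-D electron MHD system has been proved by Dai and Babaei \cite{DB25} when only $b_h$ or only $b_v$ is diffused by a Laplacian, and by Peng \cite{P26} when fractional diffusion is shared between them.

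\subsection{Motivation from previous works}
The key proposition of \cite{RY23} is proved by expanding the $H^2$-contribution of the Hall term into 48 integrals, and in the $2\frac12$-D case by expanding four of them into 16 more. The global results then pass through an $H^2$-bound, fractional product estimates at the $H^3$-level, and a Littlewood--Paley local theory. We replace these steps by two observations.
\begin{enumerate}
\item In 3-D, the $H^1$- and $H^2$-contributions of the Hall term both have the form $\sum_{i,l}\int A_{il}\,\partial_ij_l\,dx$, where $A_{il}$ involves only $b_i$ and $b_l$. If $i,l\le2$, then $A_{il}$ involves only $b_h$. Otherwise $\partial_ij_l$ involves only $b_h$.
\item In $2\frac12$-D, the contribution at any order is linear in $b_v$ and quadratic in $b_h$. Interpolating $b_v$ against its bounded $L^2$-norm closes the estimate at that order directly, however the derivatives are distributed. The $H^2$-cancellations are not needed.
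\end{enumerate}

Several ingredients are borrowed. The cancellation of the highest-order Hall term is that of \cite{CDL14}. Its $2\frac12$-D form, as a cancellation between two scalar equations, appears for instance in \cite{P26}. The $H^1$ cases of Proposition \ref{prop:Hall} are essentially in \cite{RY22,RY23}. The order of the estimates in Section \ref{sec:4}, the treatment there of the terms other than the Hall term, and the use of the third component of $\nabla\times u+b$ in Section \ref{sec:6} follow \cite{RY23}. The field $\nabla\times u+b$ has a longer history; see Bae, Kang and Shin \cite{BKS24}, who bound it uniformly in time for Laplacian diffusion. No result of \cite{RY22,RY23} is used in our proofs.

\section{Statement of main results}

\begin{theorem}\label{thm:1}
Let $m>\frac52$ be an integer and $T<\infty$. Let $(u,b)$ be the solution of \eqref{3D} with divergence-free data $u^{\mathrm{in}},b^{\mathrm{in}}\in H^m(\R^3)$, and assume that it belongs to $C([0,T'];H^m)\cap L^2((0,T');H^{m+1})$ for all $T'<T$. If
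\begin{subequations}\label{crit}
\begin{align}
u_h&\in L^{r_1}((0,T);L^{p_1}),&&\tfrac3{p_1}+\tfrac2{r_1}\le1,\quad 3<p_1\le\infty,\\
\nabla^2b_h&\in L^{r_2}((0,T);L^{p_2}),&&\tfrac3{p_2}+\tfrac2{r_2}\le2,\quad 2\le p_2\le3,
\end{align}
\end{subequations}
then $\sup_{t<T}\n{(u,b)(t)}_{H^m}<\infty$, and the solution continues in $H^m$ past $T$.
\end{theorem}

\begin{theorem}\label{thm:2}
Let $\kappa\ge0$ and $\alpha\in[0,1)$. For each divergence-free $b^{\mathrm{in}}\in H^3(\R^2)$, the system \eqref{EMHD} has a unique solution $b\in L^\infty((0,\infty);H^3)$ with $b|_{t=0}=b^{\mathrm{in}}$. It satisfies
\[
\Lambda^{\frac32}b_h,\ \sqrt\kappa\,\Lambda^\alpha b_v\in L^2((0,\infty);H^3).
\]
\end{theorem}

\begin{theorem}\label{thm:3}
Let $\alpha\in[\frac12,1)$. For each pair of divergence-free fields $u^{\mathrm{in}},b^{\mathrm{in}}\in H^3(\R^2)$, the system \eqref{HMHD} has a unique solution $u,b\in L^\infty((0,\infty);H^3)$ with these initial data. It satisfies
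\[
\Lambda^\alpha u_h,\ \Lambda u_v,\ \Lambda^{\frac32}b_h,\ \Lambda^\alpha b_v\in L^2((0,\infty);H^3).
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item These are Theorems 2.1--2.3 of \cite{RY23}, with the cases $\kappa=0$ and $\alpha\le\frac12$ added to the second, and $\alpha=\frac12$ added to the third.
\item It follows that $u_h$, $u_v$, $b_h$, $b_v$ lie in $L^2((0,T);H^\sigma)$ for every $T<\infty$, with $\sigma=3+\alpha$, $4$, $\frac92$, $3+\alpha$, respectively (for $b_v$ in Theorem \ref{thm:2}, when $\kappa>0$). In \cite{RY23} these inhomogeneous spaces are written over $(0,\infty)$. Their undifferentiated $L^2$-part must be read on bounded time intervals. Indeed, let $\hat\beta(\xi)=|\xi|^{\alpha-1}1_{\{|\xi|\le1\}}$. Then $b=(0,0,e^{-t\Lambda^{2\alpha}}\beta)$ solves \eqref{EMHD} with $\kappa=1$, and \eqref{HMHD} with $u=0$. Here $\beta\in H^3$, but $\int_0^\infty\n{b}_{L^2}^2dt=\frac12\n{\beta}_{\dot H^{-\alpha}}^2=\infty$.
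\end{enumerate}
\end{remark}

Section \ref{sec:3} treats the Hall term, and Sections \ref{sec:4}--\ref{sec:6} contain the a priori estimates for the three theorems. The routine existence and uniqueness arguments for Theorems \ref{thm:2}--\ref{thm:3} are in the Appendix. Besides the local theory of \cite{CDL14} quoted above, we use only the classical inequalities of Sobolev, Gagliardo--Nirenberg and Agmon.

\section{The structure of the Hall term}\label{sec:3}
For an integer $s\ge0$, the contribution of the Hall term to the $\dot H^s$-estimate is
\[
\Hall_s\triangleq\int\nabla^s\nabla\times(j\times b)\cdot\nabla^sb\,dx=\int\nabla^s(j\times b)\cdot\nabla^sj\,dx.
\]
In particular, $\Hall_0=0$.

\begin{proposition}\label{prop:Hall}
Let $b\in\bigcap_{\sigma}H^\sigma(\R^n)$ be divergence-free.
\begin{enumerate}
\item If $n=3$, then
\begin{align}
|\Hall_1|&\lesssim\int|\nabla^2b_h||\nabla b|^2dx,\label{H1}\\
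|\Hall_2|&\lesssim\int|\nabla^2b_h|\big(|\nabla^2b|^2+|\nabla b||\nabla^3b|\big)dx.\label{H2}
\end{align}
By density, both bounds hold for divergence-free $b\in H^3(\R^3)$.
\item If $n=2$, then for every $s\ge1$,
\begin{equation}\label{Hs}
|\Hall_s|\le\tfrac14\n{b_h}_{\dot H^{s+\frac32}}^2+C_s(1+\n{b}_{L^2})^{2s-2}\n{b_h}_{\dot H^{\frac32}}^2\n{b}_{\dot H^s}^2.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
We start from the classical formula
\begin{equation}\label{Lamb}
(\nabla\times f)\times f=(f\cdot\nabla)f-\tfrac12\nabla|f|^2.
\end{equation}
For divergence-free $f$ and $g$, in either dimension, it gives
\begin{equation}\label{key}
\int(g\times f)\cdot(\nabla\times f)\,dx=-\int g\cdot(f\cdot\nabla)f\,dx=\sum_{i,l}\int f_if_l\,\partial_ig_l\,dx.
\end{equation}

(1) Leibniz's rule and the antisymmetry of the triple product give
\begin{align*}
\Hall_1&=\sum_k\int(j\times\partial_kb)\cdot\partial_kj\,dx,\\
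\Hall_2&=\int\Delta(j\times b)\cdot\Delta j\,dx=\int(j\times\Delta b)\cdot\Delta j\,dx-2\sum_k\int(\Delta j\times\partial_kb)\cdot\partial_kj\,dx.
\end{align*}
These integrals are instances of \eqref{key}, with $(f,g)=(\partial_kb,j)$, $(\Delta b,j)$ and $(\partial_kb,\Delta j)$. Moving $\Delta$ off $j$ in the last one, we obtain
\begin{align}
\Hall_1&=\sum_{i,l}\int(\nabla b_i\cdot\nabla b_l)\,\partial_ij_l\,dx,\label{id1}\\
\Hall_2&=\sum_{i,l}\int\big[\Delta b_i\,\Delta b_l-2\Delta(\nabla b_i\cdot\nabla b_l)\big]\,\partial_ij_l\,dx.\label{id2}
\end{align}

Suppose that $i=3$ or $l=3$. Since $j_3=\partial_1b_2-\partial_2b_1$ and
\[
\partial_3j=\nabla\times(\partial_3b_1,\ \partial_3b_2,\ -\partial_1b_1-\partial_2b_2),
\]
we have $|\partial_ij_l|\lesssim|\nabla^2b_h|$. So these terms obey \eqref{H1}--\eqref{H2}.

Suppose that $i,l\le2$. Then $|\Delta b_i\,\Delta b_l\,\partial_ij_l|\lesssim|\nabla^2b_h||\nabla^2b|^2$. After integration by parts, the other two integrals are
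\[
-\int\partial_i(\nabla b_i\cdot\nabla b_l)\,j_l\,dx\qquad\text{and}\qquad2\int\partial_i(\nabla b_i\cdot\nabla b_l)\,\Delta j_l\,dx,
\]
and $|\partial_i(\nabla b_i\cdot\nabla b_l)|\lesssim|\nabla^2b_h||\nabla b|$. This proves (1).

(2) Now $b\cdot\nabla=b_h\cdot\nabla$ and $j=(\partial_2b_3,-\partial_1b_3,j_3)$. We recall the identity behind the planar vorticity equation: for divergence-free $f$ on $\R^2$,
\begin{equation}\label{vort}
[\nabla\times((f\cdot\nabla)f)]_3=(f\cdot\nabla)[\nabla\times f]_3.
\end{equation}
By \eqref{Lamb}, $\Hall_s=\int\nabla^s((b\cdot\nabla)b)\cdot\nabla^sj\,dx$. We integrate by parts in the two horizontal components and use \eqref{vort} to get
\begin{equation}\label{id3}
\Hall_s=\int\nabla^s((b_h\cdot\nabla)b_3)\cdot\nabla^sj_3+\nabla^s((b_h\cdot\nabla)j_3)\cdot\nabla^sb_3\,dx.
\end{equation}
Expand this by Leibniz's rule. The two terms in which $b_h$ is not differentiated add up to $\int(b_h\cdot\nabla)(\nabla^sb_3\cdot\nabla^sj_3)\,dx=0$. As $j_3$ consists of first derivatives of $b_h$, each remaining term is bounded by a multiple of
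\[
I\triangleq\n{\nabla^kb_3}_{L^2}\n{\nabla^ab_h}_{L^4}\n{\nabla^cb_h}_{L^4},
\]
where $1\le k\le s$, $1\le a,c\le s+1$ and $k+a+c=2s+2$. Put $\theta\triangleq\frac ks\in[\frac1s,1]$. By $\dot H^{\frac12}(\R^2)\hookrightarrow L^4(\R^2)$ and interpolation,
\[
\n{\nabla^kb_3}_{L^2}\le\n{b}_{L^2}^{1-\theta}\n{b}_{\dot H^s}^\theta,\qquad
\n{\nabla^ab_h}_{L^4}\lesssim\n{b_h}_{\dot H^{\frac32}}^{1-\frac{a-1}s}\n{b_h}_{\dot H^{s+\frac32}}^{\frac{a-1}s},
\]
and likewise for $c$. Since $\frac{a-1}s+\frac{c-1}s=2-\theta$, it follows that
\[
I\lesssim\n{b}_{L^2}^{1-\theta}\big(\n{b_h}_{\dot H^{\frac32}}\n{b}_{\dot H^s}\big)^\theta\n{b_h}_{\dot H^{s+\frac32}}^{2-\theta}.
\]
Young's inequality with exponents $\frac2\theta$ and $\frac2{2-\theta}$ gives \eqref{Hs}, because $\frac{2(1-\theta)}\theta\le2s-2$.
\end{proof}

\begin{remark}
The $2\frac12$-D inequality of \cite[Proposition 3.1]{RY23},
\[
|\Hall_2|\lesssim\int\big(|\nabla b_h||\nabla^3b_h|+|\nabla^2b_h|^2\big)|\nabla^2b_v|\,dx,
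\]
is not needed below, but it also follows quickly. Write \eqref{id3} with $\Delta$ in place of $\nabla^2$. After the same cancellation, all terms have the required form except $\int(\Delta b_h\cdot\nabla b_3)\Delta j_3\,dx$. With $\nabla^\perp\triangleq(-\partial_2,\partial_1,0)$ we have $\Delta b_h=\nabla^\perp j_3$, so this term equals
\[
-\frac12\int\nabla^\perp|\nabla j_3|^2\cdot\nabla b_3\,dx-\sum_k\int(\nabla^\perp j_3\cdot\nabla\partial_kb_3)\,\partial_kj_3\,dx.
\]
The first integral vanishes, and the rest has the required form.
\end{remark}

\section{Proof of Theorem \ref{thm:1}}\label{sec:4}
Pairing \eqref{3D} with $U$ in $\dot H^s$ gives
\begin{equation}\label{en3}
\frac12\frac d{dt}\n{U}_{\dot H^s}^2+\n{U}_{\dot H^{s+1}}^2=-\M_s-\Hall_s,
\end{equation}
where $\M_s$ collects the four non-linear terms other than the Hall term. Since $u$ and $b$ are divergence-free, the terms in which no derivative falls on the transporting field cancel. Thus $\M_0=0$, and $\M_s$ is a linear combination of integrals
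\begin{equation}\label{M}
\int\partial^\mu F_i\;\partial^{\gamma-\mu}\partial_iF'_l\;\partial^\gamma F''_l\,dx,\qquad F,F',F''\in\{u,b\},
\end{equation}
with multi-indices $0\ne\mu\le\gamma$, $|\gamma|=s$, and with $i\le n$, $l\le3$. This description is valid in both dimensions. Taking $s=0$ shows that $U\in L^\infty((0,T);L^2)\cap L^2((0,T);H^1)$.

As $T<\infty$, we may assume equality in the conditions on the exponents in \eqref{crit}. Then $\frac2{r_1}=1-\frac3{p_1}$ and $\frac2{r_2}=2-\frac3{p_2}$. Put $G\triangleq|\nabla b_h|+|\nabla^2b_h|$. By the Gagliardo--Nirenberg inequality, $\n{\nabla b_h}_{L^{p_2}}\lesssim\n{b_h}_{L^2}+\n{\nabla^2b_h}_{L^{p_2}}$, so $G\in L^{r_2}((0,T);L^{p_2})$.

H\"older's inequality and interpolation between $L^2$ and $L^6\supset\dot H^1$ give
\begin{align}
\int|u_h||f||\nabla f|\,dx&\lesssim\n{u_h}_{L^{p_1}}\n{f}_{L^2}^{\frac2{r_1}}\n{\nabla f}_{L^2}^{2-\frac2{r_1}},\label{a}\\
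\int G|f|^2dx&\lesssim\n{G}_{L^{p_2}}\n{f}_{L^2}^{\frac2{r_2}}\n{\nabla f}_{L^2}^{2-\frac2{r_2}}.\label{b}
\end{align}
Similarly, we interpolate $\n{f}_{L^{2p_2/(p_2-2)}}$ between $L^6$ and $L^\infty$ and use Agmon's inequality $\n{f}_{L^\infty}^2\lesssim\n{\nabla f}_{L^2}\n{\nabla^2f}_{L^2}$ to get
\begin{equation}\label{c}
\int G|f||\nabla^2f|\,dx\lesssim\n{G}_{L^{p_2}}\n{\nabla f}_{L^2}^{\frac2{r_2}}\n{\nabla^2f}_{L^2}^{2-\frac2{r_2}}.
\end{equation}
Each will be followed by Young's inequality $KX^{\frac2r}Y^{2-\frac2r}\le\delta Y^2+C_\delta K^rX^2$.

\begin{proposition}\label{prop:4}
The solution in Theorem \ref{thm:1} satisfies
\[
U\in L^\infty((0,T);H^2)\cap L^2((0,T);H^3).
\]
\end{proposition}

\begin{proof}
For $s=1$, the integrands in \eqref{M} are $\partial_kF_i\,\partial_iF'_l\,\partial_kF''_l$. Each contains a first derivative of $u_h$ or $b_h$ as a factor. This is clear unless $i=l=3$, and in that case $\partial_3F'_3=-\partial_1F'_1-\partial_2F'_2$. When the factor is a derivative of $u_h$, we integrate that derivative by parts. Together with \eqref{H1}, this gives
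\[
|\M_1|+|\Hall_1|\lesssim\int|u_h||\nabla U||\nabla^2U|+G|\nabla U|^2dx.
\]
By \eqref{en3} and \eqref{a}--\eqref{b} with $f=\nabla U$,
\[
\frac d{dt}\n{U}_{\dot H^1}^2+\n{U}_{\dot H^2}^2\le C\big(\n{u_h}_{L^{p_1}}^{r_1}+\n{G}_{L^{p_2}}^{r_2}\big)\n{U}_{\dot H^1}^2.
\]
Gronwall's inequality yields $U\in L^\infty((0,T);H^1)$.

For $s=2$, \eqref{M} gives
\[
|\M_2|\lesssim\n{\nabla U}_{L^2}\n{\nabla^2U}_{L^4}^2\lesssim\n{U}_{\dot H^1}\n{U}_{\dot H^2}^{\frac12}\n{U}_{\dot H^3}^{\frac32}.
\]
We bound $\Hall_2$ by \eqref{H2}, using \eqref{b} with $f=\nabla^2b$ and \eqref{c} with $f=\nabla b$. Hence
\[
\frac d{dt}\n{U}_{\dot H^2}^2+\n{U}_{\dot H^3}^2\le C\big(\n{U}_{\dot H^1}^4+\n{G}_{L^{p_2}}^{r_2}\big)\n{U}_{\dot H^2}^2,
\]
and Gronwall's inequality applies again.
\end{proof}

The last step is standard. The Gagliardo--Nirenberg inequalities
\[
\n{\nabla^kU}_{L^{\frac{2(m-1)}{k-1}}}\lesssim\n{\nabla U}_{L^\infty}^{1-\frac{k-1}{m-1}}\n{U}_{\dot H^m}^{\frac{k-1}{m-1}},\qquad1\le k\le m,
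\]
show that $|\nabla^kU||\nabla^{m+1-k}U|$ has $L^2$-norm at most $C\n{\nabla U}_{L^\infty}\n{U}_{\dot H^m}$. Using \eqref{M} and $(\partial^\gamma j\times b)\cdot\partial^\gamma j=0$, we deduce
\[
|\M_m|+|\Hall_m|\lesssim\n{\nabla U}_{L^\infty}\n{U}_{\dot H^m}\big(\n{U}_{\dot H^m}+\n{U}_{\dot H^{m+1}}\big).
\]
Therefore $\frac d{dt}\n{U}_{\dot H^m}^2\le C(1+\n{\nabla U}_{L^\infty}^2)\n{U}_{\dot H^m}^2$. By Proposition \ref{prop:4}, $\n{\nabla U}_{L^\infty}\lesssim\n{U}_{H^3}\in L^2(0,T)$. So $U$ is bounded in $H^m$ on $[0,T)$, and the local theory of \cite{CDL14} continues it past $T$. \qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:5}
Here and in Section \ref{sec:6} we compute with smooth solutions. The Appendix justifies this and proves uniqueness. Since $\Hall_0=0$,
\begin{equation}\label{enE}
\n{b(t)}_{L^2}^2+2\int_0^t\n{b_h}_{\dot H^{\frac32}}^2+\kappa\n{b_v}_{\dot H^\alpha}^2\,d\tau=\n{b^{\mathrm{in}}}_{L^2}^2.
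\end{equation}
Pairing \eqref{EMHD} with $b$ in $\dot H^3$ and applying \eqref{Hs} with $s=3$ gives
\[
\frac d{dt}\n{b}_{\dot H^3}^2+\n{b_h}_{\dot H^{\frac92}}^2+\kappa\n{b_v}_{\dot H^{3+\alpha}}^2\le C(1+\n{b^{\mathrm{in}}}_{L^2})^4\n{b_h}_{\dot H^{\frac32}}^2\n{b}_{\dot H^3}^2.
\]
By \eqref{enE} and Gronwall's inequality, for all $t\ge0$,
\[
\n{b(t)}_{\dot H^3}^2+\int_0^t\n{b_h}_{\dot H^{\frac92}}^2+\kappa\n{b_v}_{\dot H^{3+\alpha}}^2\,d\tau\le\n{b^{\mathrm{in}}}_{\dot H^3}^2\exp\big(C(1+\n{b^{\mathrm{in}}}_{L^2})^6\big).
\]
Together with \eqref{enE}, these are the bounds claimed. \qed

\section{Proof of Theorem \ref{thm:3}}\label{sec:6}
In this section constants may depend on $\alpha$ and on the $H^3$-norm of the data, but not on time. Define
\[
\D_s\triangleq\n{u_h}_{\dot H^{s+\alpha}}^2+\n{u_v}_{\dot H^{s+1}}^2+\n{b_h}_{\dot H^{s+\frac32}}^2+\n{b_v}_{\dot H^{s+\alpha}}^2.
\]
As in \eqref{en3}, we have
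\begin{equation}\label{en2}
\frac12\frac d{dt}\n{U}_{\dot H^s}^2+\D_s=-\M_s-\Hall_s,
\end{equation}
and the case $s=0$ gives
\begin{equation}\label{enH}
\sup_{t\ge0}\n{U(t)}_{L^2}^2+\int_0^\infty\D_0\,dt\le C.
\end{equation}
Each component of $U$ appears in $\D_0$ with an order $\sigma\in[\frac12,\frac32]$. For $s\ge1$ we thus have $\sigma\le s+\frac12\le s+\sigma$, and so
\begin{equation}\label{diss}
\n{U}_{\dot H^{s+\frac12}}^2\le\D_0+\D_s.
\end{equation}

\begin{proposition}\label{prop:6}
Smooth solutions of \eqref{HMHD} satisfy $\int_0^\infty\n{U_h}_{\dot H^{\frac32}}^2dt\le C$.
\end{proposition}

\begin{proof}
For $b_h$ this is part of \eqref{enH}. For $u_h$, we follow \cite{RY23} and consider $z\triangleq\omega_3+b_3$, where $\omega_3\triangleq\partial_1u_2-\partial_2u_1$. By \eqref{Lamb} and \eqref{vort}, the third components of the curl of \eqref{HMHDa} and of \eqref{HMHDb} are
\begin{align*}
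\partial_t\omega_3+(u\cdot\nabla)\omega_3+\Lambda^{2\alpha}\omega_3&=(b_h\cdot\nabla)j_3,\\
\partial_tb_3+(u\cdot\nabla)b_3+\Lambda^{2\alpha}b_3&=(b_h\cdot\nabla)u_3-(b_h\cdot\nabla)j_3.
\end{align*}
Adding them and pairing with $z$ gives
\[
\frac12\frac d{dt}\n{z}_{L^2}^2+\n{z}_{\dot H^\alpha}^2\le\n{\nabla u_3}_{L^2}\n{b_hz}_{L^2}.
\]
Split $b_h=b^\flat+b^\sharp$ into its frequencies $|\xi|\le1$ and $|\xi|>1$. Then $\n{b^\flat}_{L^{2/\alpha}}\lesssim\n{b}_{L^2}\le C$ and $\n{b^\sharp}_{L^\infty}\lesssim\n{b_h}_{\dot H^{\frac32}}$. Since $\dot H^\alpha(\R^2)\hookrightarrow L^{\frac2{1-\alpha}}(\R^2)$,
\[
\n{b_hz}_{L^2}\le C\n{z}_{\dot H^\alpha}+C\n{b_h}_{\dot H^{\frac32}}\n{z}_{L^2}.
\]
By Young's inequality,
\[
\frac d{dt}\n{z}_{L^2}^2+\n{z}_{\dot H^\alpha}^2\le C\D_0\big(1+\n{z}_{L^2}^2\big).
\]
So Gronwall's inequality and \eqref{enH} give $\int_0^\infty\n{z}_{\dot H^\alpha}^2dt\le C$. Finally, $\alpha\le\frac32\le1+\alpha$ and $\n{u_h}_{\dot H^{1+\alpha}}=\n{z-b_3}_{\dot H^\alpha}$, so
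\[
\n{u_h}_{\dot H^{\frac32}}^2\le\n{u_h}_{\dot H^\alpha}^2+\n{u_h}_{\dot H^{1+\alpha}}^2\le2\D_0+2\n{z}_{\dot H^\alpha}^2.\qedhere
\]
\end{proof}

We finish with one estimate, used for $s=1$ and then for $s=3$. Because $n=2$, the first factor in \eqref{M} is horizontal. The embedding $\dot H^{\frac12}\hookrightarrow L^4$ therefore gives
\[
|\M_s|\lesssim\sum_{k=1}^s\n{U_h}_{\dot H^{k+\frac12}}\n{U}_{\dot H^{s-k+\frac32}}\n{U}_{\dot H^s}.
\]
Put $g_1\triangleq\n{U_h}_{\dot H^{\frac32}}$ and $g_3\triangleq\n{U}_{\dot H^{\frac32}}$. Since $\n{U}_{\dot H^{\frac52}}^2\le\n{U}_{\dot H^{\frac32}}\n{U}_{\dot H^{\frac72}}$, we obtain for $s\in\{1,3\}$, using \eqref{diss},
\[
|\M_s|\le Cg_s\n{U}_{\dot H^{s+\frac12}}\n{U}_{\dot H^s}\le\tfrac14(\D_0+\D_s)+Cg_s^2\n{U}_{\dot H^s}^2.
\]
By \eqref{Hs} and \eqref{enH}, also $|\Hall_s|\le\frac14\D_s+Cg_s^2\n{U}_{\dot H^s}^2$. Thus \eqref{en2} becomes
\[
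\frac d{dt}\n{U}_{\dot H^s}^2+\D_s\le\D_0+Cg_s^2\n{U}_{\dot H^s}^2,\qquad s\in\{1,3\}.
\]
For $s=1$, Proposition \ref{prop:6} and Gronwall's inequality give $\int_0^\infty\D_1\,dt\le C$. Then $g_3^2\le\D_0+\D_1$ is integrable on $(0,\infty)$ by \eqref{diss}, and the case $s=3$ gives
\[
\sup_{t\ge0}\n{U(t)}_{\dot H^3}^2+\int_0^\infty\D_3\,dt\le C.
\]
Together with \eqref{enH}, these are the bounds claimed. \qed

\section{Appendix}
We treat \eqref{HMHD}. For \eqref{EMHD}, delete the velocity equation and every term containing $u$, and insert the factor $\kappa$.

\subsection{Existence}
We use Friedrichs' method. Let $X_N$ be the space of divergence-free fields in $L^2(\R^2)$ with Fourier support in $\{|\xi|\le N\}$. The orthogonal projection $P_N$ onto $X_N$ is the Fourier cut-off composed with the Leray projection. The diffusion operators preserve $X_N$, because the divergence involves only the horizontal components. Applying $P_N$ to the equations and the data gives an ordinary differential equation in $X_N\times X_N$ with a locally Lipschitz right-hand side. Its solution $U^N$ is smooth, and it is global by the $L^2$-identity.

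The estimates of Sections \ref{sec:5}--\ref{sec:6} hold for $U^N$ uniformly in $N$. Indeed, $P_N$ disappears when we pair with $(-\Delta)^sU^N$. In the equation for $z$, the non-linear terms acquire only the Fourier cut-off, which disappears when we pair with $z$.

Thus $U^N$ is bounded in $L^\infty((0,\infty);H^3)$, and by the equations $\partial_tU^N$ is bounded in $L^\infty((0,\infty);L^2)$. By the theorems of Rellich and Arzel\`a--Ascoli, a subsequence converges to some $U$, weakly-$*$ in $L^\infty((0,\infty);H^3)$ and strongly in $C([0,T];H^2_{\mathrm{loc}})$ for every $T$. The quadratic terms involve at most two derivatives and are bounded in $L^\infty((0,\infty);L^2)$, so they converge weakly-$*$ to the corresponding terms for $U$. Since $P_N$ tends strongly to the Leray projection, and the non-linearity of \eqref{HMHDb} is divergence-free, $U$ is a solution with the given data. It inherits all the bounds by weak lower semicontinuity.

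\subsection{Uniqueness}
Let $U,U'\in L^\infty((0,T);H^3)$ be solutions with the same data, and put $W\triangleq U-U'$ and $d\triangleq b-b'$. By the equations, $W$ is Lipschitz in time with values in $L^2$, so we may pair its equation with $W$. The non-linear terms other than the Hall term contribute at most $C\n{\nabla U}_{L^\infty}\n{W}_{L^2}^2$. For the Hall term,
\[
j\times b-j'\times b'=j\times d+(\nabla\times d)\times b',
\]
and the last term is orthogonal to $\nabla\times d$. By \eqref{key}, where now only $i\le2$ occurs, its contribution is bounded by
\[
\Big|\int(j\times d)\cdot(\nabla\times d)\,dx\Big|\lesssim\n{d_h}_{L^\infty}\n{\nabla j}_{L^2}\n{d}_{L^2}\lesssim\n{b}_{H^2}\big(\n{d}_{L^2}+\n{d_h}_{\dot H^{\frac32}}\big)\n{d}_{L^2}.
\]
After Young's inequality, the diffusion $\n{d_h}_{\dot H^{\frac32}}^2$ absorbs the highest-order factor. We are left with
\[
\frac d{dt}\n{W}_{L^2}^2\le C\big(1+\n{U}_{H^3}^2\big)\n{W}_{L^2}^2,
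\]
and hence $W=0$.

\end{document}
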